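\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leqt}{\leq_{T}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{ct}

\title[Minuscule elements and Temperley-Lieb algebras]{Minuscule elements, noncrossing partitions and Temperley-Lieb algebras of types $A$, $B$, $D$, $E$}
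\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In type $A$, Gobet proved that the simple dual braids of any standard Coxeter element are related to the diagram basis of the Temperley-Lieb algebra by a triangular matrix. We prove a uniform theorem in types $A$, $B$, $D$, $E$ which contains his. We construct an injection from Peterson's minuscule elements to noncrossing partitions, and show that replacing each minuscule monomial by the corresponding simple dual braid is a triangular base change. In type $B$ every monomial is minuscule, so Gobet's theorem holds in full for the two-parameter blob algebra. In types $D$ and $E$ we show that the simple dual braids span the algebra and contain block triangular bases over $K[v^{\pm1}]$, for every field $K$. The blocks cannot be removed in general: for some Coxeter elements of type $D_4$, no set of simple dual braids is a triangular basis.
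\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite Coxeter group $W$ has two families of elements which are counted by the Catalan numbers when $W$ is a symmetric group. The fully commutative elements index the monomial basis $\{b_w\}$ of a Temperley-Lieb algebra \cite{Fan,Graham}. The noncrossing partitions $x\in\NC(W,c)$, which depend on a standard Coxeter element $c$, index the simple elements of the dual braid monoid \cite{Bessis}. As the Artin group maps to the Temperley-Lieb algebra, each $x$ gives an element $R_x$ of this algebra, and one can compare the two families there.

In type $A$, Zinno \cite{Zinno} showed that the $R_x$ form a basis when $c$ is the linear Coxeter element. Lee and Lee \cite{LL} gave another proof, and Vincenti \cite{V2} treated all standard Coxeter elements. Gobet \cite{Gob2}, extending \cite{Zinno,Gob1}, proved that the base change is triangular for every such $c$, with respect to an order defined in \cite{GW}, and he described the bijection on the diagonal. Bergeron and Gagnon \cite{BG} later found many more bases of permutations for the algebra with loop parameter $2$. Less is known in other types. Vincenti proved that the $R_x$ form a basis in type $B$ \cite{V1}, where the relevant algebra is the blob algebra of \cite{MS}, and that they span in type $D$ (see \cite{V2} and the account in \cite[Section 8]{DG}). We know of no triangularity result outside type $A$.

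We determine here what becomes of Gobet's theorem in types $B$, $D$ and $E$. The answer is governed by Peterson's \emph{minuscule} elements \cite{Stem}. Let $\ct(w)$ be the sum of the simple roots attached to the letters of a fully commutative element $w$. For $x\in\NC(W,c)$, let $d(x)$ be the sum of the simple roots of the parabolic subgroup defined by $x$. We prove the following statements for every standard Coxeter element.
\begin{itemize}
\item If $w$ is $\lambda$-minuscule, then there is a greatest noncrossing partition $x=\psi(w)$ with $d(x)=\ct(w)$ and $x\lambda=w\lambda$. The map $\psi$ is injective (Theorems~\ref{thm:psi} and~\ref{thm:inj}).
\item Replacing $b_w$ by $R_{\psi(w)}$ for all minuscule $w$ is a triangular base change with invertible diagonal (Theorem~\ref{thm:main}).
\item In types $A$ and $B$, all monomials are minuscule, $\psi$ is bijective, and triangularity holds for an explicit componentwise order (Theorem~\ref{thm:AB}). In type $A$ this gives back the main theorem of \cite{Gob2}, with its bijection and its order.
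\item In types $D$ and $E$, for each $d$, the $R_x$ with $d(x)\le d$ and the $b_w$ with $\ct(w)\le d$ have the same $\Z[v^{\pm1}]$-span (Theorem~\ref{thm:span}). This refines Vincenti's result in type $D$ and extends it to type $E$.
\end{itemize}
One would like to have, in types $D$ and $E$ as well, a triangular basis consisting only of simple dual braids. We show that this is impossible in general (Theorem~\ref{thm:no}). The obstruction appears in type $D_4$, where just one monomial is not minuscule.

The proofs do not use the standard forms of \cite{Gob2}. We construct $\psi$ by means of King's stability conditions \cite{King} and the description of noncrossing partitions by subcategories of modules \cite{IT,HK}. The way we use submodules of rigid modules goes back to Schofield \cite{Scho}.

Section~\ref{sec:nc} collects what we need on noncrossing partitions, and Section~\ref{sec:min} constructs $\psi$. Sections~\ref{sec:dual} and~\ref{sec:tl} deal with simple dual braids and their images in Temperley-Lieb algebras. Triangularity is proved in Section~\ref{sec:tri}. The last section is about the monomials which are not minuscule.

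\section{Noncrossing partitions}\label{sec:nc}

This section fixes notation and recalls how noncrossing partitions are described by modules.

\subsection{Roots and noncrossing partitions}
Let $\Phi$ be a root system of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ or $E_8$. We write $\alpha_i$ for the simple roots, $W$ for the Weyl group, $s_i$ for the simple reflections and $t_\beta$ for the reflection in $\beta$. The invariant form is normalized so that $q(e):=(e,e)/2$ equals $1$ on the shortest roots; thus $\beta^\vee=\beta/q(\beta)$. In type $B_n$ we take $\alpha_1=\varepsilon_1$ and $\alpha_k=\varepsilon_k-\varepsilon_{k-1}$ for $k\geq2$, where the $\varepsilon_k$ are the short positive roots. Elements $e=\sum e(i)\alpha_i$ of the root lattice are compared componentwise.

Fix a standard Coxeter element $c$, that is, a product of the $s_i$ in some order. Let $\leqt$ be the absolute order and $\NC(W,c)=\{x\in W\mid x\leqt c\}$. For $x\in\NC(W,c)$, the reflections below $x$ are those of a parabolic subgroup. We denote its simple system by $\Pi(x)\subseteq\Phi^+$ and put
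\[ d(x):=\sum_{\beta\in\Pi(x)}\beta . \]

\subsection{Modules}
Define a bilinear form by $\langle\alpha_i,\alpha_i\rangle=q(\alpha_i)$ and, when $s_i$ comes before $s_j$ in $c$, by $\langle\alpha_i,\alpha_j\rangle=0$ and $\langle\alpha_j,\alpha_i\rangle=(\alpha_i,\alpha_j)$. Then $(e,e')=\langle e,e'\rangle+\langle e',e\rangle$ and $\langle ce,e'\rangle=-\langle e',e\rangle$.

There is a finite dimensional hereditary algebra whose Grothendieck group is the root lattice, with the simple modules corresponding to the $\alpha_i$, such that
\[ \langle [M],[M']\rangle=\dim\Hom(M,M')-\dim\Ext(M,M'). \]
Here $\Ext$ means $\Ext^1$. A module $G$ is \emph{rigid} if $\Ext(G,G)=0$. We use the following known facts; see \cite{DR} for (F2) and (F3), and \cite{IT,HK} for (F4). Our form is the transpose of the one in \cite{HK}.
\begin{itemize}
\item[(F1)] If $\Ext(M,M')=0$, then $\Ext(U,L)=0$ for every submodule $U$ of $M$ and every quotient $L$ of $M'$.
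\item[(F2)] The indecomposable modules are the $M_\beta$, $\beta\in\Phi^+$, with $[M_\beta]=\beta$. They are rigid and their endomorphism rings are division algebras. Every $d\ge0$ is the class of a rigid module.
\item[(F3)] There is a total order $\prec$ on $\Phi^+$ such that $\Hom(M_\beta,M_\alpha)=0=\Ext(M_\alpha,M_\beta)$ whenever $\alpha\prec\beta$.
\item[(F4)] Let $\C_x$ consist of the direct sums of modules $M_\beta$ with $t_\beta\leqt x$. Then $x\mapsto\C_x$ is an isomorphism from $\NC(W,c)$ to the poset of full subcategories closed under kernels, cokernels and extensions. The simple objects of $\C_x$ are the $M_\beta$ with $\beta\in\Pi(x)$. The sets $\Pi(x)$ are exactly the sets of positive roots whose modules are pairwise $\Hom$-orthogonal. If $\Pi(x)=\{\beta_1\prec\dots\prec\beta_k\}$, then $x=t_{\beta_1}\cdots t_{\beta_k}$ is a shortest factorization into reflections. If $\alpha,\beta\in\Phi^+$ and $\langle\alpha,\beta\rangle=0$, then $t_\alpha t_\beta\in\NC(W,c)$.
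\end{itemize}
By (F3), $\langle\alpha,\beta\rangle>0$ implies $\alpha\preceq\beta$, and $\langle\alpha,\beta\rangle<0$ implies $\beta\prec\alpha$. Expanding $\langle\gamma,\gamma\rangle>0$ in either argument shows that a root $\gamma=\alpha+\beta$ lies between $\alpha$ and $\beta$. In (F4) we have $\langle\beta_i,\beta_j\rangle=0$ for $i<j$.

\begin{lemma}\label{lem:approx}
Let $G=\bigoplus_j M_{\gamma_j}$ be rigid with pairwise $\Hom$-orthogonal summands, and let $L$ be a quotient of a power of $G$. There is an exact sequence $0\to K\to G'\to L\to0$, where $G'$ is a direct sum of copies of the $M_{\gamma_j}$, such that $\Hom(G,K)=0=\Ext(G,K)$. Every indecomposable summand $M_\xi$ of $K$ embeds in $\bigoplus_j M_{\gamma_j}^{m_j}$, where $m_j=(\xi,\gamma_j^\vee)\ge0$.
\end{lemma}

\begin{proof}
Put $D_j=\End(M_{\gamma_j})$ and $G'=\bigoplus_j\Hom(M_{\gamma_j},L)\otimes_{D_j}M_{\gamma_j}$. The evaluation map $G'\to L$ is onto and induces a bijection $\Hom(G,G')\to\Hom(G,L)$. As $\Ext(G,G')=0$, its kernel $K$ has the stated vanishing properties.

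We have $\langle\gamma_j,\xi\rangle=0$, and $\Ext(M_\xi,G)=0$ by (F1). Hence $\Hom(M_\xi,M_{\gamma_j})$ has dimension $m_j$ over $D_j$. Bases of these spaces define a map $M_\xi\to\bigoplus_jM_{\gamma_j}^{m_j}$. It is injective because the inclusion $M_\xi\subseteq G'$ factors through it.
\end{proof}

\begin{corollary}\label{cor:pair}
Every non-simple positive root $\gamma$ equals $t_\alpha\beta$ or $t_\beta\alpha$, where $(\alpha,\beta)<0$ and $\{\alpha\prec\beta\}=\Pi(y)$ for some $y\in\NC(W,c)$.
\end{corollary}

\begin{proof}
Apply the lemma to $G=M_\gamma$ and a simple quotient $L$. Then $K\neq0$. For a summand $M_\xi$ of $K$ we have $y=t_\gamma t_\xi\in\NC(W,c)$. Since $\xi\ne\gamma$ and $M_\xi$ embeds in a power of $M_\gamma$, the module $M_\gamma$ is not simple in $\C_y$. So $\gamma$ is a non-simple root of the rank two system of $y$, which must have type $A_2$ or $B_2$.
\end{proof}

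\section{From minuscule elements to noncrossing partitions}\label{sec:min}

We now construct the map $\psi$. No Temperley-Lieb algebra is involved at this stage.

\subsection{Minuscule elements}
Call a word in the $s_i$ \emph{irreducible} if no sequence of commutations produces a factor $s_is_i$, or a factor $s_is_js_i$ with $(\alpha_j,\alpha_i^\vee)=-1$. Such a word is a reduced expression of a fully commutative element. Let $\F$ be the set of elements obtained in this way. In types $A$, $D$, $E$ it is the set of all fully commutative elements.

The \emph{content} of $w=s_{i_1}\cdots s_{i_m}\in\F$ is $\ct(w)=\alpha_{i_1}+\dots+\alpha_{i_m}$. By a \emph{factorization} $w=w_1\cdots w_k$ we mean one in which lengths add. It is determined by the contents of the factors, since commutations preserve the order of the occurrences of each letter.

\begin{definition}[Peterson, see \cite{Stem}]
Let $\lambda$ be an integral weight. A word $s_{i_1}\cdots s_{i_m}$, and the element it represents, are \emph{$\lambda$-minuscule} if
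\[ s_{i_p}\cdots s_{i_m}\lambda=\lambda-\alpha_{i_p}-\dots-\alpha_{i_m}\qquad(1\le p\le m). \]
They are \emph{minuscule} if this holds for some $\lambda$.
\end{definition}

The condition can be rewritten as
\begin{equation}\label{eq:min}
(\lambda,\alpha_{i_p})=q(\alpha_{i_p})+\sum_{r>p}(\alpha_{i_p},\alpha_{i_r})\qquad(1\le p\le m).
\end{equation}
It is invariant under commutations, and it determines $(\lambda,\alpha_i)$ for every letter $s_i$ of the word. A suitable $\lambda$ exists if and only if, for any two consecutive occurrences of a letter $s_i$, the numbers $(\alpha_j,\alpha_i^\vee)$ for the letters $s_j$ between them add up to $-2$. In particular, minuscule elements lie in $\F$. The following converse is well known.

\begin{lemma}\label{lem:alt}
In types $A$ and $B$, the letters $s_k$ and $s_{k+1}$ alternate in every irreducible word, and every element of $\F$ is minuscule.
\end{lemma}

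\begin{proof}
It suffices to treat $B_n$. Suppose that $k\ge2$ and that two consecutive $s_k$ have no $s_{k-1}$ between them. By irreducibility they enclose two letters $s_{k+1}$, and these have no $s_k$ between them. Taking $k$ maximal gives a contradiction. In the same way, taking $k$ minimal, two consecutive $s_k$ always enclose an $s_{k+1}$. So they enclose exactly one $s_{k+1}$ and, if $k\ge2$, exactly one $s_{k-1}$. The criterion above applies.
\end{proof}

\begin{lemma}\label{lem:ineq}
Let $w$ be $\lambda$-minuscule of content $d$, and let $0\le e\le d$. Then
\[ (\lambda,e)\le q(e), \]
with equality if and only if there is a factorization $w=w'w''$ with $\ct(w'')=e$. Moreover, $w$ is determined by $d$ and the numbers $(\lambda,\alpha_i)$ with $d(i)>0$.
\end{lemma}

\begin{proof}
In a reduced word for $w$, let $P$ be the set of positions of the last $e(i)$ occurrences of $s_i$, for all $i$. Summing \eqref{eq:min} over $P$ gives
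\[ q(e)-(\lambda,e)=-\sum_{p\in P,\ r\notin P,\ p<r}(\alpha_{i_p},\alpha_{i_r}). \]
In each term $i_p\neq i_r$, so the right hand side is nonnegative. It vanishes exactly when the letters in $P$ can be commuted to the right end. Taking $e$ simple, we read off the possible last letters of $w$, and the final claim follows by induction on the length.
\end{proof}

\subsection{The map $\psi$}
Let $w$ be $\lambda$-minuscule of content $d$. Define a linear form by
\[ \theta(e):=(\lambda,e)-\langle d,e\rangle . \]
Then $\theta(d)=0$, and Lemma~\ref{lem:ineq} becomes
\begin{equation}\label{eq:theta}
\theta(e)\le-\langle d-e,e\rangle\qquad(0\le e\le d).
\end{equation}
A module $M$ is \emph{semistable} if $\theta([M])=0$ and $\theta([L])\le0$ for all quotients $L$ of $M$. The semistable modules are closed under kernels, cokernels and extensions \cite{King}. The simple objects of this category are called \emph{stable}. By (F4), their classes are linearly independent. Hence all semistable modules of a given class have the same stable composition factors.

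\begin{proposition}\label{prop:ss}
A rigid module $G$ of class $d$ is semistable, and each of its stable factors has multiplicity one.
\end{proposition}

\begin{proof}
If $L=G/U$, then $\Ext(U,L)=0$ by (F1). So $\theta([L])\le0$ by \eqref{eq:theta}.

Let $\beta_1\prec\dots\prec\beta_k$ be the classes of the stable factors and $m_1,\dots,m_k$ their multiplicities. For $e=\beta_j+\sum_{i>j}m_i\beta_i$ we have $\theta(e)=0$ and $\langle d-e,e\rangle=(m_j-1)q(\beta_j)$. Thus $m_j=1$ by \eqref{eq:theta}.
\end{proof}

\begin{definition}
Let $\psi(w)\in\NC(W,c)$ be the element such that $\Pi(\psi(w))$ is the set of classes of the stable factors of $G$.
\end{definition}

By the proposition, $d(\psi(w))=\ct(w)$. The element $\psi(w)$ does not depend on the choice of $\lambda$. The next result describes it without reference to modules.

\begin{theorem}\label{thm:psi}
Let $w$ be $\lambda$-minuscule. Let $x\in\NC(W,c)$ satisfy $d(x)=\ct(w)$, and write $\Pi(x)=\{\beta_1\prec\dots\prec\beta_k\}$. The following are equivalent:
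\begin{enumerate}
\item $x\lambda=w\lambda$;
\item there is a factorization $w=w_1\cdots w_k$ with $\ct(w_j)=\beta_j$ for all $j$;
\item $x\leqt\psi(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $e_j=\beta_j+\dots+\beta_k$. Since the $\beta_j$ are linearly independent, (1) holds if and only if $t_{\beta_j}(\lambda-e_{j+1})=\lambda-e_j$ for all $j$. This says that all the $\lambda-e_j$ have the same norm as $\lambda$, that is, $(\lambda,e_j)=q(e_j)$ for all $j$. By Lemma~\ref{lem:ineq}, this is equivalent to (2). As $\langle d-e_j,e_j\rangle=0$, it is also equivalent to
\begin{equation}\label{eq:zero}
\theta(\beta_1)=\dots=\theta(\beta_k)=0 .
\end{equation}
Clearly (3) implies \eqref{eq:zero}.

Conversely, assume \eqref{eq:zero} and let $L=M_{\beta_j}/U$. By (F1) and (F3),
\[ \Ext\Big(U\oplus\bigoplus_{i<j}M_{\beta_i},\ L\oplus\bigoplus_{i>j}M_{\beta_i}\Big)=0 . \]
Applying \eqref{eq:theta} to $e=[L]+e_{j+1}$ gives $\theta([L])=\theta(e)\le0$. So $\bigoplus_jM_{\beta_j}$ is semistable of class $d$, and has the same stable factors as $G$. Each $M_{\beta_j}$ therefore lies in $\C_{\psi(w)}$, which gives (3).
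\end{proof}

\begin{theorem}\label{thm:inj}
The map $\psi$ is injective.
\end{theorem}

\begin{proof}
The element $\psi(w)$ determines $d$. Fix a rigid module $G=\bigoplus_jM_{\gamma_j}$ of class $d$. We show that $\psi(w)$ determines $\theta([L])$ for every quotient $L$ of $G$. Using a composition series of $G$, it then determines $\theta(\alpha_i)$ whenever $d(i)>0$, and so it determines $w$ by Lemma~\ref{lem:ineq}.

The summands of $G$ are semistable, so \eqref{eq:theta} gives
\[ 0=\theta(\gamma_j)\le-\sum_{i\neq j}\dim\Hom(M_{\gamma_i},M_{\gamma_j}). \]
Thus they are $\Hom$-orthogonal, and Lemma~\ref{lem:approx} provides a sequence $0\to K\to G'\to L\to0$. Since $\theta([L])=-\theta([K])$, it is enough to determine $\theta(\xi)$ for each summand $M_\xi$ of $K$. We have $\langle d,\xi\rangle=0$, so $\theta(\xi)=(\lambda,\xi)\in q(\xi)\Z$. Also $\theta(\xi)\ge0$, because $M_\xi$ is a submodule of the semistable module $G'$.

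We claim that $(\lambda,\xi)\le q(\xi)$. If $\xi\le d$, this is Lemma~\ref{lem:ineq}. Otherwise some $m_j$ in Lemma~\ref{lem:approx} exceeds $1$. Then we are in type $B$, the root $\xi$ is long, $\gamma_j$ is short and $m_j=2$. There is only one such $j$, because the simple system of a parabolic subgroup of $B_n$ contains at most one short root. Hence the short root $\xi-\gamma_j$ is at most $d$. It is positive since $\xi\not\le d$. Lemma~\ref{lem:ineq} now gives $(\lambda,\xi)\le q(\xi-\gamma_j)+q(\gamma_j)=q(\xi)$, as claimed.

So $\theta(\xi)$ is $0$ or $q(\xi)$. If it is $0$, then $M_\xi$ is a semistable submodule of $G'$, and therefore lies in $\C_{\psi(w)}$. Conversely, $\theta$ vanishes on $\C_{\psi(w)}$. Thus $\psi(w)$ determines $\theta(\xi)$.
\end{proof}

\begin{example}\label{ex:B2}
In type $B_2$ with $c=s_1s_2$, the minuscule elements are $1$, $s_1$, $s_2$, $s_1s_2$, $s_2s_1$ and $s_1s_2s_1$. We have $\psi(s_2s_1)=t_{\alpha_1+\alpha_2}=s_2s_1s_2$, and $\psi$ fixes the other five.
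\end{example}

\section{Lifts of noncrossing partitions to the Artin group}\label{sec:dual}

We recall the simple dual braids and reduce their rank two relations to those between Artin generators.

Let $B(W)$ be the Artin group of $W$, with generators $\bs_i$. By \cite{Bessis}, the reflections have lifts $i_c(t)\in B(W)$ such that $i_c(s_i)=\bs_i$ and
\begin{equation}\label{eq:dual}
i_c(t)\,i_c(t')=i_c(tt't)\,i_c(t)\qquad\text{whenever }tt'\leqt c .
\end{equation}
If $\Pi(x)=\{\beta_1\prec\dots\prec\beta_k\}$, the \emph{simple dual braid} of $x$ is $i_c(x)=i_c(t_{\beta_1})\cdots i_c(t_{\beta_k})$.

By Corollary~\ref{cor:pair} and induction on the height, these conditions determine the $i_c(t)$. The same is true in any standard parabolic subgroup $W_I$. This uniqueness has three consequences.
\begin{itemize}
\item On $W_I$ we have $i_c=i_{c_I}$, where $c_I$ is the subword of $c$ with letters in $I$.
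\item The antiautomorphism fixing the $\bs_i$ sends $i_c(x)$ to $i_{c^{-1}}(x^{-1})$.
\item If $s$ is the first letter of $c$, then $i_{scs}(t)=\bs^{-1}i_c(sts)\bs$. Indeed, the right hand side satisfies the relations for $scs$. It also has the required value on each simple reflection $s'$, because $ss'\leqt c$.
\end{itemize}
The next fact is standard, and we include a proof for completeness.

\begin{lemma}\label{lem:conj}
If $t\ne t'$ and $tt'\leqt c$, then $(i_c(t),i_c(t'))$ is simultaneously conjugate in $B(W)$ to a pair of Artin generators.
\end{lemma}

\begin{proof}
By the third consequence, we may conjugate $c$, $t$, $t'$ by the first letter of $c$. Repeating this operation turns any given reflection $t_\beta$ into the first letter. Indeed, the $c$-orbit of $\beta$ sums to zero, so the successive images of $\beta$ must change sign. This happens only when the current root is that of the current first letter.

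In rank two, we make $t$ the first letter, and $t'$ is then the second. In higher rank, we choose a reflection $t''$ with $tt'\leqt t''c$ and make $t''$ the first letter. Then $t''c=c_I$ for a proper subset $I$, and we repeat the argument in $W_I$.
\end{proof}

\section{Temperley-Lieb algebras}\label{sec:tl}

Here we introduce the algebras and study the leading terms of the images of the $i_c(t)$.

\subsection{The monomial basis}
Let $\A=\Z[v^{\pm1}]$ in types $A$, $D$, $E$, and $\A=\Z[v^{\pm1},Q^{\pm1}]$ in type $B$. Put $v_\beta=Q$ for the short roots of type $B$, and $v_\beta=v$ in all other cases. Write $v_i=v_{\alpha_i}$ and $\kappa=vQ^{-1}+v^{-1}Q$.

\begin{definition}
The $\A$-algebra $\TL$ has generators $b_i$ and relations
\begin{align*}
b_i^2&=(v_i+v_i^{-1})b_i,\\
b_ib_j&=b_jb_i&&\text{if $s_is_j$ has order $2$},\\
b_ib_jb_i&=b_i&&\text{if $s_is_j$ has order $3$},\\
b_2b_1b_2&=\kappa b_2&&\text{in type $B$}.
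\end{align*}
\end{definition}

For $w\in\F$, let $b_w$ be the product of the $b_i$ along a reduced word. The $b_w$ form an $\A$-basis of $\TL$. For types $A$, $D$, $E$, see \cite{Fan,Graham}. In type $B_n$, the algebra is the blob algebra, up to a rescaling of $b_1$ over the field of fractions, and $|\F|=\binom{2n}{n}$; see \cite{MS} and \cite[Section 5]{Green}.

A direct computation in rank two shows that $\bs_i\mapsto v_i^{-1}-b_i$ defines a homomorphism $\omega\colon B(W)\to\TL^\times$, with $\omega(\bs_i^{-1})=v_i-b_i$. We write
\[ R_x:=\omega(i_c(x))=\sum_{w\in\F}c_{x,w}\,b_w\qquad(x\in\NC(W,c)). \]

\subsection{Leading terms}
Let $\TL_{\le d}$ be the span of the $b_w$ with $\ct(w)\le d$. Any word in the $b_i$ is a multiple of some $b_w$, where $w$ is represented by a subword. So $\TL_{\le d}\TL_{\le e}\subseteq\TL_{\le d+e}$. Let $N$ be the associated graded algebra, with basis $\{\bar b_w\}$. The coefficient of $\bar b_w$ in a product of homogeneous elements $y_1\cdots y_k$ is zero unless $w$ has a factorization $w_1\cdots w_k$ with $\ct(w_j)=\deg y_j$. In that case it is the product of the coefficients of the $\bar b_{w_j}$ in the $y_j$.

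For $\gamma\in\Phi^+$, define $b_\gamma$ by $R_{t_\gamma}=v_\gamma^{-1}-b_\gamma$.

\begin{proposition}\label{prop:lead}
We have $b_\gamma\in\TL_{\le\gamma}$. Let $E_\gamma\in N$ be its class in degree $\gamma$. For every minuscule $w$ of content $\gamma$, the coefficient of $\bar b_w$ in $E_\gamma$ is invertible.
\end{proposition}

\begin{proof}
We use induction on the height, the case of a simple root being clear. Take $\alpha\prec\beta$ as in Corollary~\ref{cor:pair}, and write $\gamma=t_\mu\nu$ with $\{\mu,\nu\}=\{\alpha,\beta\}$. By \eqref{eq:dual}, $i_c(t_\gamma)$ equals $i_c(t_\alpha)i_c(t_\beta)i_c(t_\alpha)^{-1}$ if $\mu=\alpha$, and $i_c(t_\beta)^{-1}i_c(t_\alpha)i_c(t_\beta)$ if $\mu=\beta$. By Lemma~\ref{lem:conj}, the elements $b_\alpha$ and $b_\beta$ satisfy the same relations as two adjacent generators. In both cases we obtain
\[ b_\gamma=b_\nu-v_\mu b_\alpha b_\beta-v_\mu^{-1}b_\beta b_\alpha+b_\mu b_\nu b_\mu . \]
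Let $w$ be $\lambda$-minuscule of content $\gamma$, so that $(\lambda,\gamma)=q(\gamma)=q(\nu)$.

Suppose that $\gamma=\mu+\nu$. Then $b_\mu b_\nu b_\mu$ is a multiple of $b_\mu$. Hence $b_\gamma\in\TL_{\le\gamma}$ and
\begin{equation}\label{eq:rec}
E_\gamma=-v_\mu E_\alpha E_\beta-v_\mu^{-1}E_\beta E_\alpha .
\end{equation}
The numbers $q(\mu)-(\lambda,\mu)$ and $q(\nu)-(\lambda,\nu)$ are nonnegative by Lemma~\ref{lem:ineq}. Their sum is $q(\mu)$, and the first is a multiple of $q(\mu)$. So exactly one of them vanishes, and exactly one term of \eqref{eq:rec} contributes to $\bar b_w$. Factors of a minuscule element are minuscule, so this contribution is invertible by induction.

Otherwise $\gamma=2\mu+\nu$ with $\mu$ short. Then $b_\gamma\in\TL_{\le\gamma}$ and $E_\gamma=E_\mu E_\nu E_\mu$. The numbers $(\lambda,\mu)$ and $(\lambda,\mu+\nu)$ are at most $1$ and add up to $2$, so both equal $1$. By Lemma~\ref{lem:ineq}, $w$ has a factorization with contents $\mu,\nu,\mu$, and we conclude by induction.
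\end{proof}

\section{Triangular base changes}\label{sec:tri}

We can now prove the main result. We then sharpen the order in types $A$ and $B$.

\subsection{Triangularity in all four types}
Define a partial order on $\F$ as follows. We set $u\sqsubset w$ if $\ct(u)<\ct(w)$. When $\ct(u)=\ct(w)$, we set $u\sqsubset w$ if $w$ is minuscule and either $u$ is not minuscule or $\psi(w)<_T\psi(u)$.

\begin{theorem}\label{thm:main}
Let $W$ be of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ or $E_8$, and let $c$ be any standard Coxeter element.
\begin{enumerate}
\item We have $c_{x,w}=0$ unless $\ct(w)\le d(x)$.
\item Suppose that $w$ is minuscule and $\ct(w)=d(x)$. Then $c_{x,w}$ is invertible if $x\leqt\psi(w)$, and zero otherwise.
\item For every minuscule $w$,
\[ R_{\psi(w)}\in\A^\times b_w+\sum_{u\sqsubset w}\A\, b_u . \]
Hence the $R_{\psi(w)}$, together with the non-minuscule $b_u$, form an $\A$-basis of $\TL$ which is triangular with respect to the monomial basis.
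\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi(x)=\{\beta_1\prec\dots\prec\beta_k\}$. By Proposition~\ref{prop:lead}, the element $R_x=\prod_j(v_{\beta_j}^{-1}-b_{\beta_j})$ lies in $\TL_{\le d(x)}$. Its class in degree $d(x)$ is $(-1)^kE_{\beta_1}\cdots E_{\beta_k}$. This gives (1). It also shows that the coefficient in (2) is invertible if $w$ has a factorization with contents $\beta_1,\dots,\beta_k$, and zero otherwise. So (2) follows from Theorem~\ref{thm:psi}. Part (3) follows from (1), (2) and Theorem~\ref{thm:inj}.
\end{proof}

\begin{remark}
Let $J$ be an ideal spanned by monomials and containing all the non-minuscule ones. Passing to a principal submatrix, we see that $\TL/J$ has a triangular basis consisting only of simple dual braids.
\end{remark}

\subsection{Types $A$ and $B$}
For $1\le k<n$ and $x\in\NC(W,c)$, put
\[ r_k(x):=\sum_{\beta\in\Pi(x)}\min\big(\beta(k),\beta(k+1)\big). \]
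Write $y\trianglelefteq x$ if $d(y)\le d(x)$ and $r_k(y)\le r_k(x)$ for all $k$.

\begin{theorem}\label{thm:AB}
Let $W$ be of type $A_n$ or $B_n$, and let $c$ be any standard Coxeter element. Then $\psi\colon\F\to\NC(W,c)$ is a bijection and $\trianglelefteq$ is a partial order. With $\varphi=\psi^{-1}$, we have
\[ R_x=\sum_{y\trianglelefteq x}c_{x,\varphi(y)}\,b_{\varphi(y)},\qquad c_{x,\varphi(x)}\in\A^\times . \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:alt}, $\psi$ is defined on all of $\F$. It is injective, and both sets have the same size: the Catalan number $C_{n+1}$ in type $A_n$, and $\binom{2n}{n}$ in type $B_n$. So it is bijective. For the remaining claims it suffices to treat type $B$, of which type $A$ is a standard parabolic.

Fix $k$, and write $\{k,k+1\}=\{i,j\}$ with $s_j$ before $s_i$ in $c$. Then $\alpha_j\prec\alpha_i$. For $w\in\F$, let $\rho_k(w)$ be the largest $r$ such that $(s_is_j)^r$ is a subword of a reduced word for $w$.

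\emph{Step 1: if $c_{x,w}\ne0$, then $\rho_k(w)\le r_k(x)$.} The linear form $e(j)-e(i)$ is proportional to $(\varepsilon_k,e)=\langle\varepsilon_k-c\varepsilon_k,e\rangle$, and $\varepsilon_k-c\varepsilon_k$ is a root. By (F3), this form changes sign at most once along $\prec$. As $\alpha_j\prec\alpha_i$, it is nonnegative on an initial segment of $\Phi^+$ and nonpositive on the rest. Cutting the product $R_x$ at this point, we get $R_x\in\TL_{\le d'}\TL_{\le d''}$ with $d'(i)+d''(j)=r_k(x)$.

So $w$ is represented by a subword of a concatenation of two words, of contents at most $d'$ and $d''$. In a subword $(s_is_j)^r$, each of the $r$ pairs has its $s_i$ in the first word or its $s_j$ in the second. Hence $r\le r_k(x)$.

\emph{Step 2: if $x=\psi(w)$, then $\rho_k(w)=r_k(x)$.} Let $d=\ct(w)$. Suppose that $\rho_k(w)<r:=r_k(x)$. Since $r\le\min(d(i),d(j))$, Lemma~\ref{lem:alt} shows that the letters $s_i,s_j$ of $w$ spell $(s_js_i)^r$. So $d(i)=d(j)=r$. It follows that $\beta(i)=\beta(j)$ for all $\beta\in\Pi(x)$, and therefore $x$ fixes $\varepsilon_k$.

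By Lemma~\ref{lem:alt}, $w$ is $\lambda$-minuscule for $\lambda=\frac12\sum_l\pm\varepsilon_l$, where the sign of $\varepsilon_l$ is $+$ exactly when the last letter of $w$ among $s_l,s_{l+1}$ is $s_l$. Change the sign of $\varepsilon_k$ to obtain $\lambda'$. As $(d,\varepsilon_k)=0$, both $\lambda'$ and $\lambda'-d$ have all coordinates $\pm\frac12$. Then $(\lambda',d)=q(d)>0$, so $(\lambda',\alpha_l^\vee)=1$ for some $l$ with $d(l)>0$. Subtracting $\alpha_l$ and iterating, we find a $\lambda'$-minuscule element $w'$ of content $d$. Because of the sign change, its letters $s_i,s_j$ spell $(s_is_j)^r$.

By Step~1 we have $r_k(\psi(w'))=r$, so $\psi(w')$ also fixes $\varepsilon_k$. Hence $x\lambda'=\lambda'-d$ and $\psi(w')\lambda=\lambda-d$. Theorem~\ref{thm:psi} gives $x\leqt\psi(w')\leqt x$. This contradicts the injectivity of $\psi$, and proves Step~2.

By Lemma~\ref{lem:alt}, an element $w\in\F$ is determined by $\ct(w)$ and the $\rho_k(w)$. So $\trianglelefteq$ is antisymmetric by Step~2. The expansion follows from the two steps and Theorem~\ref{thm:main}.
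\end{proof}

\begin{remark}
In type $A$, the $k$-th entry of the vertical vector of $x$ used in \cite{Gob2,GW} is $d(x)(k)+r_{k-1}(x)$, with $r_0=0$. So $y\trianglelefteq x$ implies $y\le_{\mathcal V}x$. The determinant expansion of an invertible triangular matrix has only one nonzero term, so $\varphi$ is the bijection of \cite{Gob2}. Thus Theorem~\ref{thm:AB} contains the main theorem of that paper.
\end{remark}

\begin{example}
In the situation of Example~\ref{ex:B2}, with the diagonal terms written last,
\begin{align*}
R_{s_2s_1s_2}&=Q^{-1}-b_1-\kappa b_2+v\,b_1b_2+v^{-1}b_2b_1,\\
R_{s_1s_2s_1}&=v^{-1}-b_2+Q\,b_1b_2+Q^{-1}b_2b_1-b_1b_2b_1 .
\end{align*}
\end{example}

\section{The non-minuscule monomials}

In this section $W$ is simply laced. We show that simple dual braids reach the remaining monomials in a block triangular way, and that in general one cannot do better.

\subsection{Quadratic relations}
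Let $N_\Z\subset N$ be the $\Z$-span of the $\bar b_w$; it is a torsion-free ring. The $\bar b_i$ satisfy the Serre relations. So the positive part of the complex Lie algebra of $\Phi$ maps to $N_\Z\otimes\mathbb C$, with the Chevalley generators going to the $\bar b_i$. Let $f_\beta\in N_\Z$ be the images of a Chevalley basis. Thus $[f_\alpha,f_\beta]=\pm f_{\alpha+\beta}$ if $\alpha+\beta$ is a root, and $[f_\alpha,f_\beta]=0$ otherwise. We write $\partial_\mu$ for the derivation $[f_\mu,\cdot\,]$.

Suppose that two different orthogonal pairs of positive roots have the same sum. Then each root of one pair has inner product $1$ with each root of the other. Calling $\alpha$ a root of least height among the four, we can write the pairs as
\begin{equation}\label{eq:square}
\{\alpha,\ \alpha+\mu+\nu\}\quad\text{and}\quad\{\alpha+\mu,\ \alpha+\nu\},\qquad\mu,\nu\in\Phi^+,\ (\mu,\nu)=0 .
\end{equation}

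\begin{lemma}\label{lem:quad}
Let $\alpha,\beta,\alpha',\beta'\in\Phi^+$.
\begin{enumerate}
\item If $(\alpha,\beta)>0$, then $f_\alpha f_\beta=0$.
\item If $(\alpha,\beta)=0$ and $\alpha+\beta=\alpha'+\beta'$, then $f_\alpha f_\beta=\pm f_{\alpha'}f_{\beta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f_\alpha^2=0$ and $\mu,\alpha+\mu\in\Phi^+$. Applying $\partial_\mu$ once and twice gives $2f_\alpha f_{\alpha+\mu}=0=2f_{\alpha+\mu}^2$. Since $\bar b_i^2=0$, part (1) follows by induction on the height. For (2), use \eqref{eq:square} and apply $\partial_\nu$ to $f_\alpha f_{\alpha+\mu}=0$.
\end{proof}

Fix $\gamma\in\Phi^+$ and put $\Phi_\gamma=\{\alpha\in\Phi^+\mid\gamma-\alpha\in\Phi^+\}$. For $\alpha\in\Phi_\gamma$, let $\epsilon$ be the sign with $[f_\alpha,f_{\gamma-\alpha}]=\epsilon f_\gamma$, and set $\Lambda(\alpha)=\epsilon f_\alpha f_{\gamma-\alpha}$. Set also $\Lambda(\gamma)=f_\gamma$.

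\begin{lemma}\label{lem:linear}
The map $\Lambda$ extends to a $\Z$-linear map on the lattice spanned by $\Phi_\gamma\cup\{\gamma\}$.
\end{lemma}

\begin{proof}
By definition, $\Lambda(\alpha)+\Lambda(\gamma-\alpha)=\Lambda(\gamma)$. We first show that
\begin{equation}\label{eq:add}
\Lambda(\alpha)+\Lambda(\beta)=\Lambda(\alpha')+\Lambda(\beta')\quad\text{if }\alpha,\beta,\alpha',\beta'\in\Phi_\gamma\text{ and }\alpha+\beta=\alpha'+\beta' .
\end{equation}
We may assume that the pairs differ. Then $(\alpha,\alpha'+\beta')\le2$, so $(\alpha,\beta)\le0$. If $(\alpha,\beta)=-1$, the sum is a root having inner product $2$ with $\gamma$. It then equals $\gamma$, and both sides are $f_\gamma$.

If $(\alpha,\beta)=0$, write the pairs as in \eqref{eq:square} and put $\delta=\gamma-\alpha-\mu-\nu$. Then $(\alpha,\delta)=1$, so $f_\alpha f_\delta=0$. For $I\subseteq\{\mu,\nu\}$, let $\partial_I$ be the product of the corresponding derivations, which commute. Applying $\partial_\mu\partial_\nu$ gives
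\[ 0=\sum_I(\partial_If_\alpha)(\partial_{I^c}f_\delta)=\sum_I\epsilon_I\,\Lambda\Big(\alpha+\sum_{\eta\in I}\eta\Big),\qquad\text{where }[\partial_If_\alpha,\partial_{I^c}f_\delta]=\epsilon_If_\gamma . \]
The roots $\mu$ and $\nu$ are orthogonal to $\gamma$, so $\gamma-\mu$ and $\gamma-\nu$ are not roots. Moving $\partial_\mu$ or $\partial_\nu$ from one side of the bracket to the other therefore changes its sign. Hence $\epsilon_I=(-1)^{|I|}\epsilon_\emptyset$, which proves \eqref{eq:add}.

Now write $\gamma=s_{i_1}\cdots s_{i_{h-1}}\alpha_{i_h}$, where $h$ is the height of $\gamma$, and put $\eta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$. The word $s_{i_1}\cdots s_{i_h}\cdots s_{i_1}$ is a reduced word for $t_\gamma$, whose inversion set is $\Phi_\gamma\cup\{\gamma\}$. So $\eta_h=\gamma$ and $\Phi_\gamma=\{\eta_p,\gamma-\eta_p\mid p<h\}$. The $\eta_p$ for which $p$ is the first occurrence of a letter form a basis of our lattice. Let $\Lambda'$ be the linear map agreeing with $\Lambda$ on this basis.

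If $p<p'$ are consecutive occurrences of a letter $i$, then telescoping gives
\[ \eta_p+\eta_{p'}=\sum_{p<r<p',\ (\alpha_{i_r},\alpha_i)=-1}\eta_r . \]
Pairing with $\gamma$ shows that the sum has two terms if $p'<h$ and three terms if $p'=h$. In the second case we rewrite the relation as $\eta_p+(\gamma-\eta_r)=\eta_{r'}+\eta_{r''}$. In both cases \eqref{eq:add} shows that $\Lambda$ respects it. By induction on $p$, we get $\Lambda(\eta_p)=\Lambda'(\eta_p)$ for all $p$. Then also $\Lambda(\gamma-\eta_p)=\Lambda'(\gamma-\eta_p)$ for $p<h$.
\end{proof}

\subsection{Block triangularity}
Let $N_{\succ\alpha}$ be the unital subring of $N_\Z$ generated by the $f_\beta$ with $\beta\succ\alpha$.

\begin{lemma}\label{lem:straight}
If $\alpha\prec\beta$ and $\Hom(M_\alpha,M_\beta)\neq0$, then $f_\alpha f_\beta\in N_{\succ\alpha}$.
\end{lemma}

\begin{proof}
If $(\alpha,\beta)=1$, the product is zero.

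Suppose that $(\alpha,\beta)=0$. A rigid module of class $\alpha+\beta$ has a two-dimensional endomorphism ring. So it is $M_{\alpha'}\oplus M_{\beta'}$ with $\Hom$-orthogonal summands, and $\alpha',\beta'\notin\{\alpha,\beta\}$. From $\langle\alpha+\beta,\alpha'\rangle=\langle\alpha+\beta,\beta'\rangle=1$ we get $\alpha',\beta'\succ\alpha$. Now apply Lemma~\ref{lem:quad}(2).

Finally, suppose that $(\alpha,\beta)=-1$, and put $\gamma=\alpha+\beta$. Let $U\subseteq M_\beta$ be the sum of the images of all maps from $M_\gamma$, and let $L=M_\beta/U$. By (F1) we have $\Ext(M_\gamma,U)=0$. Hence $\Hom(M_\gamma,L)=0$ and $\langle\gamma,[L]\rangle\le0$. On the other hand $\Ext(M_\alpha\oplus M_\beta,L)=0$, again by (F1). So $\Hom(M_\beta,L)=0$, that is, $L=0$.

Lemma~\ref{lem:approx} thus gives a sequence $0\to K\to M_\gamma^m\to M_\beta\to0$. Let $M_\xi$ be a summand of $K$. It is a proper submodule of $M_\gamma$ and $(\xi,\gamma)=1$. So $\xi\in\Phi_\gamma$ and $\xi\prec\gamma\prec\gamma-\xi$. Applying $\Hom(-,M_\xi)$ to the sequence gives $\Hom(M_\beta,M_\xi)=0$ and $\Ext(M_\beta,M_\xi)\cong\Hom(K,M_\xi)\neq0$. As $\langle\gamma,\xi\rangle=0$, we get $\langle\alpha,\xi\rangle=-\langle\beta,\xi\rangle>0$. Moreover $\xi\ne\alpha$, because $\langle\gamma,\alpha\rangle=-\langle\alpha,\beta\rangle<0$. Thus $\alpha\prec\xi$.

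Summing over the summands of $K$, we have $\alpha=\sum\xi-(m-1)\gamma$. By Lemma~\ref{lem:linear},
\[ \pm f_\alpha f_\beta=\sum\pm f_\xi f_{\gamma-\xi}-(m-1)f_\gamma\in N_{\succ\alpha}.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:span}
Let $W$ be simply laced and let $c$ be any standard Coxeter element. For every $d$, the $R_x$ with $d(x)\le d$ span $\TL_{\le d}$ over $\Z[v^{\pm1}]$. In particular, the $R_x$ span $\TL$.

For every field $K$, the $R_{\psi(w)}$ can be completed by further elements $R_x$ to a $K[v^{\pm1}]$-basis of $K\otimes\TL$. The base change to the monomial basis is then block triangular, with blocks indexed by contents.
\end{theorem}

\begin{proof}
For $\Pi(x)=\{\beta_1\prec\dots\prec\beta_k\}$, put $f_x=f_{\beta_1}\cdots f_{\beta_k}$. We first show that the $f_x$ span $N_\Z$, by adjoining the $f_\alpha$ in decreasing order.

Assume that $N_{\succ\alpha}$ is spanned by the $f_x$ with all $\beta_j\succ\alpha$. It is stable under $\partial_\alpha$, and $f_\alpha^2=0$. So adjoining $f_\alpha$ yields the ring $N_{\succ\alpha}+f_\alpha N_{\succ\alpha}$. Consider one of the products $f_\alpha f_x$. If $\Hom(M_\alpha,M_{\beta_j})=0$ for all $j$, then it equals $f_y$ with $\Pi(y)=\{\alpha\}\cup\Pi(x)$. Otherwise, choose $j$ with $\Hom(M_\alpha,M_{\beta_j})\ne0$. Modulo $N_{\succ\alpha}$ we can move $f_\alpha$ next to $f_{\beta_j}$, and Lemma~\ref{lem:straight} shows that $f_\alpha f_x\in N_{\succ\alpha}$. This completes the induction.

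It remains to bring in the parameter $v$. Put $\chi(e,e')=(-1)^{\langle e,e'\rangle}v^{\langle e,e'\rangle-\langle e',e\rangle}$. Let $\Delta$ be the $\A$-linear automorphism of $N$ which multiplies $\bar b_w$, for $w=s_{i_1}\cdots s_{i_m}$, by $\prod_{p<r}\chi(\alpha_{i_p},\alpha_{i_r})$. This factor is invariant under commutations. For homogeneous $y$ and $z$ we have
\[ \Delta(yz)=\chi(\deg y,\deg z)\,\Delta(y)\Delta(z). \]
In \eqref{eq:rec} we have $\chi(\alpha,\beta)=v$ and $\chi(\beta,\alpha)=-v^{-1}$. So $\Delta(f_\gamma)=\pm E_\gamma$ by induction on the height. Consequently the class of $R_x$ in degree $d(x)$ is a unit times $\Delta(f_x)$. These classes span $N$, and the first assertion follows by induction on $d$.

By Theorem~\ref{thm:main}, the $f_{\psi(w)}$ are linearly independent in $K\otimes N_\Z$. Complete them to a basis by further elements $f_x$. The corresponding $R_x$ have the required property.
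\end{proof}

\subsection{An obstruction in type $D_4$}
A \emph{triangular system} consists of an enumeration $w_1,\dots,w_M$ of $\F$ and elements $x_1,\dots,x_M\in\NC(W,c)$, such that $c_{x_p,w_p}\neq0$ and $c_{x_p,w_r}=0$ for $r>p$. The diagonal entries need not be invertible. The system \emph{preserves supports} if $x_p$ and $w_p$ involve the same simple reflections for every $p$. The systems given by Theorem~\ref{thm:AB} preserve supports.

\begin{theorem}\label{thm:no}
Let $W$ be of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$. Suppose that the branch node appears in $c$ after one of its neighbours and before another. Then no triangular system preserves supports. In type $D_4$ there is no triangular system at all.
\end{theorem}

\begin{proof}
First let $W$ have type $D_4$, with branch node $0$ and leaves $1,2,3$. Using a diagram automorphism and the antiautomorphism of Section~\ref{sec:dual}, we may assume that $c=s_2s_3s_0s_1$. The modules are then the representations of the quiver with arrows $1\to0$, $0\to2$, $0\to3$. We abbreviate $\alpha_0+\alpha_1+\alpha_2$ to $012$, and so on. Let $\vartheta$ be the highest root. For $\{i,j,k\}=\{1,2,3\}$, put $z_i=s_0s_js_ks_0$. Let $X\subset\F$ consist of the seven elements
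\[ a=s_0s_1s_2s_3s_0,\qquad y_1=s_1z_1,\quad y_2=z_2s_2,\quad y_3=z_3s_3,\qquad u_i=s_iz_is_i\quad(i=1,2,3). \]
We claim that \emph{no $R_x$ involves exactly one element of $X$}.

The claim implies the theorem. In a triangular system, take the least $p$ with $w_p\in X$; then $R_{x_p}$ involves exactly one element of $X$. In the larger types, preservation of supports forces this $x_p$ to lie in the standard parabolic subgroup of type $D_4$, where the claim applies.

By Theorem~\ref{thm:main}(1), we need only consider those $x$ with $d(x)\ge\vartheta$. We list them using (F4). For $I,J\subseteq\{1,2,3\}$, we have $\Hom(M_{0I},M_{0J})\neq0$ if and only if $I\mathbin\triangle\{2,3\}\subseteq J\mathbin\triangle\{2,3\}$. The simple module at a leaf $i$ is $\Hom$-orthogonal to $M_\beta$ if and only if $\beta(i)=0$. The module $M_\vartheta$ is $\Hom$-orthogonal to no indecomposable module. This leaves twelve sets $\Pi(x)$, which fall into five cases. We write each set in an order whose product of reflections is $x$.

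(i) $\{02,03,1\}$, $\{2,013,0\}$, $\{3,012,0\}$. Here $d(x)=\vartheta$. The only element of $\F$ with content $\vartheta-\alpha_i$ is $z_i$. So the leading terms are multiples of the monomials of $z_1s_1$, $s_2z_2$ and $s_3z_3$ respectively. No element of $X$ occurs.

(ii) $\{0123,0\}$, $\{03,012\}$, $\{02,013\}$. We have the factorizations
\begin{gather*}
a=(s_0s_1s_2s_3)(s_0)=(s_0s_3)(s_1s_2s_0)=(s_0s_2)(s_1s_3s_0),\\
y_1=(s_1s_0s_2s_3)(s_0),\qquad y_2=(s_0s_3)(s_1s_0s_2),\qquad y_3=(s_0s_2)(s_1s_0s_3).
\end{gather*}
All the factors are minuscule. By Proposition~\ref{prop:lead}, both $a$ and one of the $y_i$ occur.

(iii) $\{\vartheta\}$. The $y_i$ are minuscule of content $\vartheta$, so all three occur.

In the two remaining cases it suffices to find two nonzero coefficients at $v=1$, where $\omega$ factors through $W$.

(iv) $\{012,013\}$, $\{02,0123\}$, $\{03,0123\}$. For $i=1,2,3$ respectively, we have $x=s_ix's_i$, where $\Pi(x')$ is $\{02,03\}$, $\{013,0\}$, $\{012,0\}$. By Proposition~\ref{prop:lead}, $R_{x'}$ is $\pm b_{z_i}$ plus a combination of monomials containing $b_0$ at most once. So both $u_i$ and $y_i$ occur in $R_x=(1-b_i)R_{x'}(1-b_i)$.

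(v) $\{012,013,0\}$, $\{02,03,0123\}$. Expand $R_x=\prod_{\beta\in\Pi(x)}(1-b_\beta)$. The parabolic subgroup of $x$ is conjugate to $\langle s_1,s_2,s_3\rangle$, so the product of the three $b_\beta$ is conjugate to $b:=b_1b_2b_3$. The ideal generated by $b$ is spanned by $b$, $b_0b$, $bb_0$ and $b_0bb_0$. Thus this product involves no $y_i$ and no $u_i$. Among the other terms, only the pairs of case (iv) have large enough content to involve $X$. Hence $u_1$ and $y_1$ occur for the first set, and $u_2$ and $u_3$ occur for the second.

This proves the claim.
\end{proof}

\begin{remark}
Two questions remain in types $D$ and $E$. We have not decided whether triangular systems exist in the cases left out by Theorem~\ref{thm:no}, nor whether the basis in Theorem~\ref{thm:span} can always be chosen over $\Z[v^{\pm1}]$. We have not treated types $F$, $H$ and $I$. For the algebras of \cite{Graham}, a support-preserving basis of simple dual braids cannot exist in these types: a dihedral subalgebra with $m\ge4$ has rank $2m-1$, but only $m+2$ noncrossing partitions.
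\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} N. Bergeron and L. Gagnon, \emph{The excedance quotient of the Bruhat order, quasisymmetric varieties, and Temperley-Lieb algebras}, arXiv:2302.10814.

\bibitem{Bessis} D. Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 647--683.

\bibitem{DG} F. Digne and T. Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, Math. Z. 285 (2017), 215--238.

\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).

\bibitem{Fan} C. K. Fan, \emph{Structure of a Hecke algebra quotient}, J. Amer. Math. Soc. 10 (1997), 139--167.

\bibitem{Gob1} T. Gobet, \emph{Noncrossing partitions, fully commutative elements and bases of the Temperley-Lieb algebra}, arXiv:1409.6500.

\bibitem{Gob2} T. Gobet, \emph{Coxeter-Catalan combinatorics and Temperley-Lieb algebras}, arXiv:1608.04530.

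\bibitem{GW} T. Gobet and N. Williams, \emph{Noncrossing partitions and Bruhat order}, European J. Combin. 53 (2016), 8--34.

\bibitem{Graham} J. J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, PhD thesis, University of Sydney, 1995.

\bibitem{Green} R. M. Green, \emph{Generalized Temperley-Lieb algebras and decorated tangles}, J. Knot Theory Ramifications 7 (1998), 155--171.

\bibitem{HK} A. Hubery and H. Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. 18 (2016), 2273--2313.

\bibitem{IT} C. Ingalls and H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009), 1533--1562.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{LL} E.-K. Lee and S. J. Lee, \emph{Dual presentation and linear basis of the Temperley-Lieb algebras}, arXiv:math/0403429.

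\bibitem{MS} P. Martin and H. Saleur, \emph{The blob algebra and the periodic Temperley-Lieb algebra}, Lett. Math. Phys. 30 (1994), 189--206.

\bibitem{Scho} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{Stem} J. R. Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001), 722--743.

\bibitem{V1} C. Vincenti, \emph{Alg\`ebre de Temperley-Lieb de type $B$}, C. R. Math. Acad. Sci. Paris 342 (2006), 233--236.

\bibitem{V2} C. Vincenti, PhD thesis, Universit\'e de Picardie Jules Verne, Amiens, 2007.

\bibitem{Zinno} M. G. Zinno, \emph{A Temperley-Lieb basis coming from the braid group}, J. Knot Theory Ramifications 11 (2002), 575--599.

\end{thebibliography}

\end{document}
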